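\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Cd}[2]{\mathrm{Cub}^{#1,d}_{#2}}
\newcommand{\Cs}[2]{\mathrm{Cub}^{#1}_{#2}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\PP}{\mathbb{P}}

\title[Reflection without weak compactness]{Higher order stationary reflection without weak compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

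\begin{document}

\begin{abstract}
We construct an iteration which adds a Suslin tree at every Mahlo cardinal, and so destroys all weakly compact cardinals, while preserving every degree of $d$-stationarity at every strongly inaccessible cardinal. We also prove that $\xi$-$d$-stationarity is downward absolute to $L$. It follows that any $\xi$-$d$-stationary cardinal $\kappa$, where $2\leq\xi\leq\kappa$, is strongly inaccessible and $\xi$-$d$-stationary in a model with no weakly compact cardinals. This extends a theorem of Benhamou and Zhang from the finite levels to the whole hierarchy, replaces their hypermeasurability hypothesis by the optimal one, and answers their question about $n$-$d$-stationary cardinals.
\end{abstract}

\maketitle

\section{Introduction}

A weakly compact cardinal has two well-known compactness properties: its trees have branches, and its stationary sets reflect. The second property can be iterated, by asking that the sets which capture reflection points reflect in turn. This leads to a transfinite hierarchy of principles, and one may ask whether a sufficiently high level of the hierarchy brings back the first property.

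We recall the principles. The first two are due to Bagaria \cite{Ba}, and the diagonal version to Benhamou and Zhang \cite{BZ}.

\begin{definition}\label{def:stat}
Let $\kappa$ be a nonzero limit ordinal and $A\subseteq\kappa$. The terms \emph{$0$-stationary}, \emph{$0$-$s$-stationary} and \emph{$0$-$d$-stationary} in $\kappa$ all mean unbounded in $\kappa$. Let $\xi>0$, and let $\alpha$ range over nonzero limit ordinals.
\begin{enumerate}
\item $A$ is \emph{$\xi$-stationary} in $\kappa$ if for every $\eta<\xi$ and every $\eta$-stationary $T\subseteq\kappa$ there is $\alpha\in A$ such that $T\cap\alpha$ is $\eta$-stationary in $\alpha$.
\item $A$ is \emph{$\xi$-$s$-stationary} in $\kappa$ if for every $\eta<\xi$ and all $\eta$-$s$-stationary $T,T'\subseteq\kappa$ there is $\alpha\in A$ such that $T\cap\alpha$ and $T'\cap\alpha$ are $\eta$-$s$-stationary in $\alpha$.
\item $A$ is \emph{$\xi$-$d$-stationary} in $\kappa$ if for every sequence $\langle (T_i,\eta_i)\mid i<\kappa\rangle$, where $\eta_i<\xi$ and $T_i\subseteq \kappa$ is $\eta_i$-$d$-stationary,\footnote{The definition displayed in \cite{BZ} has ``$\eta_i$-stationary'' here. We use the reading that is used in the proofs of that paper.} there is $\alpha\in A$ such that $T_i\cap\alpha$ is $\eta_i$-$d$-stationary in $\alpha$ for all $i<\alpha$.
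\end{enumerate}
The ordinal $\kappa$ has one of these properties if it has it as a subset of itself.
\end{definition}

In $L$ these principles are large cardinal axioms. A regular cardinal is $(\xi+1)$-stationary there exactly when it is $\Pi^1_\xi$-indescribable. This is due to Jensen \cite{Je} for $\xi=1$, to Bagaria, Magidor and Sakai \cite{BMS} for finite $\xi$, and to Bagaria \cite{Ba} and Brickhill and Welch \cite{BW} for infinite $\xi$. Bagaria and Cody \cite{BC} have recently extended the characterization further.

Outside $L$, Kunen's model \cite{Ku} has a strongly inaccessible $2$-$d$-stationary cardinal which carries a Suslin tree (see \cite[\S2]{BW}). By a theorem of Magidor \cite{Ma}, the weakly compact cardinal used to build that model is necessary. For the higher levels, the best result that we know is the following.

\begin{theorem}[Benhamou--Zhang \cite{BZ}]\label{thm:BZ}
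Assume the consistency of an $H(\lambda^{++})$-hypermeasurable cardinal $\kappa$, with $\lambda>\kappa$ measurable. Then consistently some strongly inaccessible cardinal is $n$-$d$-stationary for all $n<\omega$ without being weakly compact.
\end{theorem}

Their proof uses Radin forcing. From a measurable cardinal $\kappa$ they also obtain a non-weakly compact $\kappa$-$d$-stationary cardinal, but that cardinal is not a strong limit. They ask whether the separation at level $n$ can be obtained from an $n$-$d$-stationary cardinal alone, and they ask the same for $n$-stationary cardinals.

Our main results are the following. The first one needs no assumption on the ground model.

\begin{theorem}\label{thm:A}
There is an Easton support class iteration $\PP$ such that the following hold whenever $G\subseteq\PP$ is generic over $V$.
\begin{enumerate}
\item $V$ and $V[G]$ have the same strongly inaccessible cardinals and the same Mahlo cardinals.
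\item In $V[G]$ there is a $\kappa$-Suslin tree for every Mahlo $\kappa$. Hence there are no weakly compact cardinals.
\item For every Mahlo $\kappa$ and every $\xi\geq1$, the ideal of non-$\xi$-$d$-stationary subsets of $\kappa$ in $V[G]$ is generated by the corresponding ideal of $V$.
\end{enumerate}
In particular, a strongly inaccessible cardinal is $\xi$-$d$-stationary in $V[G]$ if and only if it is so in $V$.
\end{theorem}

\begin{theorem}\label{thm:B}
Suppose that $\kappa$ is $\xi$-$d$-stationary, where $2\leq\xi\leq\kappa$. In the extension of $L$ by $\PP^L$, the cardinal $\kappa$ is strongly inaccessible, $\xi$-$d$-stationary, $\xi$-$s$-stationary and $\xi$-stationary. In this extension there is a $\kappa$-Suslin tree, and no cardinal is weakly compact.
\end{theorem}

No $\kappa$ is $(\kappa+1)$-$d$-stationary, so Theorem \ref{thm:B} covers the whole hierarchy. Its hypothesis is optimal, since it is part of the conclusion. (For $\xi=\kappa$ the hypothesis holds at any measurable cardinal \cite{BZ}.) At the finite levels we get the following.

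\begin{corollary}\label{cor:C}
For $1\leq n<\omega$, the following are equiconsistent over $\mathrm{ZFC}$.
\begin{enumerate}
\item There is a $\Pi^1_n$-indescribable cardinal.
\item There is an $(n+1)$-$d$-stationary cardinal.
\item There is a strongly inaccessible $(n+1)$-$d$-stationary cardinal, and there are no weakly compact cardinals.
\end{enumerate}
The exact consistency strength of the conclusion of Theorem \ref{thm:BZ} is that of a cardinal which is $\Pi^1_n$-indescribable for all $n<\omega$.
\end{corollary}

This answers the $d$-stationary half of the question. For $n$-stationary cardinals we obtain the separation, but we do not obtain it from an $n$-stationary cardinal alone; see \S\ref{sec:questions}.

Let us describe the method. Higher stationarity is preserved if the forcing has the $\kappa$-c.c., in a layered form, at $\kappa$ and also at the points to which sets reflect. We therefore need to add Suslin trees at all Mahlo cardinals without losing the chain condition at any of them. At stage $\kappa$ we force with a tree $Q_\kappa$ whose nodes at an inaccessible level $\delta$ are proper parts of the generic branch added at stage $\delta$. These nodes are themselves generic, which gives the chain condition. Moreover $Q_\kappa$ projects onto itself, and the quotient is a tree that is still Suslin after stage $\kappa$.

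The idea of killing weak compactness with a Suslin tree is Kunen's. It was iterated, to kill many weakly compact cardinals at once, by Cody, Gitik, Hamkins and Schanker \cite{CGHS}. Sealing antichains with generic branches goes back to Jensen. Layering comes from Foreman, Magidor and Shelah \cite{FMS}; see Cox and L\"ucke \cite{CL} for its relation to weak compactness. Our absoluteness theorem adapts those of Magidor \cite{Ma} and Brickhill and Welch \cite{BW}. The latter concerns $s$-stationarity and has normality hypotheses on the associated filters, which the diagonal version does not need.

The paper is organized as follows.
\begin{enumerate}
\item In \S\ref{sec:prelim} we collect facts about the relevant filters and about layered posets.
\item In \S\ref{sec:L} we prove downward absoluteness to $L$.
\item In \S\ref{sec:iteration} we define $\PP$ and find the Suslin trees.
\item In \S\ref{sec:extension} we prove Theorems \ref{thm:A} and \ref{thm:B} and Corollary \ref{cor:C}.
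\item In \S\ref{sec:questions} we list what remains open.
\end{enumerate}

\subsection{Notations}
From now on \emph{inaccessible} means strongly inaccessible, and a Mahlo cardinal is inaccessible. For $T\subseteq\kappa$, $\Tr_\eta(T)$ is the set of $\alpha<\kappa$ such that $T\cap\alpha$ is $\eta$-stationary in $\alpha$, and $\Tr^d_\eta(T)$ is defined similarly. A \emph{normal filter} on a regular uncountable $\kappa$ contains the clubs and is closed under diagonal intersections, so it is $\kappa$-complete. We allow the improper filter $\mathcal P(\kappa)$. In forcing, $q\leq p$ means that $q$ is stronger. We refer to \cite{Cu} for Easton iterations and to \cite{Jech} for condensation and chain conditions.

\section{Some preliminary facts}\label{sec:prelim}

\subsection{The filters}
For $\kappa$ regular uncountable and $\xi\geq1$, let $\Cd{\xi}{\kappa}$ be the family of $Y\subseteq\kappa$ such that $\kappa\setminus Y$ is not $\xi$-$d$-stationary. Define $\Cs{\xi}{\kappa}$ in the same way from $\xi$-stationarity. A set is $\xi$-$d$-stationary, respectively $\xi$-stationary, exactly when it meets every member of the corresponding family.

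\begin{fact}\label{fact:basic}
\begin{enumerate}
\item Each notion in Definition \ref{def:stat} gets stronger as $\xi$ grows. No $\kappa$ has any of the three properties at level $\kappa+1$.
\item At level $1$, the first two notions say that $\cf(\kappa)>\omega$ and $A$ is stationary. The third says that $\kappa$ is regular uncountable and $A$ is stationary.
\item $\Cd{\xi}{\kappa}$ is the least normal filter containing $\Tr^d_\eta(T)$ for all $\eta<\xi$ and all $\eta$-$d$-stationary $T\subseteq\kappa$.
\item The set of regular uncountable cardinals below $\kappa$ is in $\Cd{2}{\kappa}$. Hence an inaccessible $2$-$d$-stationary cardinal is Mahlo.
\item If $\kappa$ is Mahlo, the set of Mahlo cardinals below $\kappa$ is in $\Cd{2}{\kappa}\cap\Cs{2}{\kappa}$.
\end{enumerate}
\end{fact}

These facts are elementary; compare \cite[\S2]{BZ}. For the second part of (1), a least counterexample would reflect to a smaller one. For (3), the members of $\Cd{\xi}{\kappa}$ are by definition the sets which contain, apart from $0$, a diagonal intersection of such traces. Normality follows by merging $\kappa$ many sequences with a pairing function. The set in (4) is $\Tr^d_1(\kappa)$. For (5), an ordinal of uncountable cofinality in which the inaccessibles are stationary is Mahlo.

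\subsection{The filters in the constructible universe}
We use Bagaria's notion of $\Pi^1_\xi$-indescribability \cite{Ba}, which is the usual one for finite $\xi$.

\begin{fact}\label{fact:L}
Assume $V=L$. Let $\kappa$ be regular and $0<\xi<\kappa$. A subset of $\kappa$ is $(\xi+1)$-stationary if and only if it is $\Pi^1_\xi$-indescribable. The subsets of $\kappa$ which are not $\Pi^1_\xi$-indescribable form a normal, possibly improper, ideal.
\end{fact}

The first assertion is from \cite{BMS,Ba}, and is stated in this form in \cite[Theorem 2.10]{BC}. The second is due to L\'evy for finite $\xi$; see \cite{Ba,Co} for the general case. Thus in $L$, for Mahlo $\kappa$, the family $\Cs{\xi}{\kappa}$ is a normal filter whenever $\xi$ is a successor ordinal. For limit $\xi$ it is the increasing union of the earlier filters.

\begin{lemma}\label{lem:compare}
Assume $V=L$. Let $\kappa$ be Mahlo and $1\leq\xi<\kappa$. Put $\xi'=\xi$ if $\xi$ is finite and $\xi'=\xi+1$ otherwise. Then $\Cd{\xi}{\kappa}=\Cs{\xi'}{\kappa}$.
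\end{lemma}

\begin{proof}
We induct on $\xi$, for all $\kappa$ at once. The case $\xi=1$ is clear, so let $\xi\geq2$. If $\zeta<\kappa$ is a limit ordinal, then $\Tr_\zeta(T)=\bigcap_{\nu<\zeta}\Tr_{\nu+1}(T)$. Hence $\Cs{\xi'}{\kappa}$ is the least normal filter containing $\Tr_\zeta(T)$ for all successor $\zeta<\xi'$ and all $\zeta$-stationary $T$.

The successor ordinals below $\xi'$ are exactly the ordinals $\eta'$ with $1\leq\eta<\xi$. By induction, the $\eta'$-stationary and the $\eta$-$d$-stationary subsets of $\kappa$ coincide. Also $\Tr_{\eta'}(T)$ and $\Tr^d_\eta(T)$ agree on the set of Mahlo cardinals above $\xi$. This set lies in both filters, so Fact \ref{fact:basic}(3) finishes the proof.
\end{proof}

For finite $\xi$ the lemma is in \cite[\S2]{BZ}. For infinite $\xi$ our index differs by one from the index stated there. The reason is that $\Cd{\xi}{\kappa}$ is already normal at limit levels.

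\subsection{Layered posets}

\begin{definition}
Let $\kappa$ be Mahlo. A poset $R$ is \emph{layered at $\kappa$} if it is an increasing union $\bigcup_{\beta<\kappa}R^\beta$ of sets of size less than $\kappa$, such that for every inaccessible $\delta<\kappa$, every predense subset of the suborder $R^{<\delta}=\bigcup_{\beta<\delta}R^\beta$ is predense in $R$.
\end{definition}

\begin{lemma}\label{lem:cc}
Let $R$ be layered at $\kappa$. Then $R$ is $\kappa$-c.c. Every normal filter $\mathcal F\in V$ on $\kappa$ generates a normal filter in any extension $V[H]$ by $R$.
\end{lemma}

\begin{proof}
Let $A$ be a maximal antichain. For club many $\delta<\kappa$, the set $A\cap R^{<\delta}$ is predense in $R^{<\delta}$. If such a $\delta$ is inaccessible, then $A\cap R^{<\delta}$ is predense in $R$. So $A\subseteq R^{<\delta}$ and $|A|<\kappa$.

By the chain condition, every club of $V[H]$ contains one from $V$. Let $\langle Y_i\mid i<\kappa\rangle\in V[H]$ be a sequence of members of $\mathcal F$. There is a sequence $\langle\mathcal Y_i\mid i<\kappa\rangle\in V$ with $Y_i\in\mathcal Y_i\subseteq\mathcal F$ and $|\mathcal Y_i|<\kappa$. The diagonal intersection of the sets $\bigcap\mathcal Y_i$ is in $\mathcal F$ and is contained in $\Delta_{i<\kappa}Y_i$.
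\end{proof}

The next lemma reduces the reflection of one new set to the diagonal reflection of $\kappa$ many old sets.

\begin{lemma}\label{lem:key}
Let $R$ be layered at $\kappa$ and let $H\subseteq R$ be generic. Let $\mathcal F\in V$ be a family of subsets of $\kappa$, and suppose that $S\subseteq\kappa$ in $V[H]$ meets every member of $\mathcal F$. Then in $V$ there are a club $C\subseteq\kappa$ and a sequence $\langle S_i\mid i<\kappa\rangle$ of subsets of $\kappa$ such that:
\begin{enumerate}
\item each $S_i$ meets every member of $\mathcal F$;
\item if $\delta\in C$ is inaccessible, and $Y\in\mathcal P(\delta)^V$ meets $S_i$ for all $i<\delta$, then $Y$ meets $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\dot S$ name $S$, and let $r^*\in H$ force that $\dot S$ is a subset of $\kappa$ meeting every member of $\mathcal F$. In $V$, list the conditions below $r^*$ as $\langle r_i\mid i<\kappa\rangle$. Let $S_i$ be the set of $\alpha$ such that some $r_{i,\alpha}\leq r_i$ forces $\alpha\in\dot S$, and fix such witnesses. Then (1) holds.

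Let $C$ be a club of ordinals $\delta$ with the following properties.
\begin{itemize}
\item $r^*\in R^{<\delta}$, and every $r\leq r^*$ in $R^{<\delta}$ is $r_i$ for some $i<\delta$.
\item $r_{i,\alpha}\in R^{<\delta}$ whenever $i<\delta$ and $\alpha\in S_i\cap\delta$.
\item Members of $R^{<\delta}$ which are compatible in $R$ are compatible in $R^{<\delta}$.
\end{itemize}
Let $\delta$ and $Y$ be as in (2). Consider the set of $r\in R^{<\delta}$ which are incompatible with $r^*$ or force $\dot S\cap Y\neq\emptyset$. By the choice of $C$ it is dense in $R^{<\delta}$, and hence it is predense in $R$. So $H$ meets it. As $r^*\in H$, we get $S\cap Y\neq\emptyset$.
\end{proof}

\section{Higher order stationary reflection goes down to $L$}\label{sec:L}

\begin{theorem}\label{thm:down}
If $A\in L$ is $\xi$-$d$-stationary in $\kappa$, then $A$ is $\xi$-$d$-stationary in $\kappa$ in the sense of $L$.
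\end{theorem}

\begin{proof}
We may assume $\xi\geq1$. We prove the following by induction on $\eta$.
\begin{quote}
$(*)_\eta$\quad If $\kappa$ is regular uncountable and $L\models$ ``$T\subseteq\kappa$ is $\eta$-$d$-stationary'', then $\Tr^d_\eta(T)^L\in\Cd{\eta+1}{\kappa}$.
\end{quote}
By normality, $(*)_\eta$ for all $\eta<\xi$ gives $(\Cd{\xi}{\kappa})^L\subseteq\Cd{\xi}{\kappa}$, which implies the theorem.

The statement $(*)_0$ is trivial. Let $\eta\geq1$. By the induction hypothesis,
\begin{equation}\label{eq:IH}
(\Cd{\eta}{\alpha})^L\subseteq\Cd{\eta}{\alpha}\quad\text{for every regular uncountable }\alpha.
\end{equation}
Suppose that $\kappa$ and $T$ form a counterexample to $(*)_\eta$. Then $\eta<\kappa$. By Fact \ref{fact:basic}(4), the set
\[
D=\{\gamma\in(\eta,\kappa)\mid \gamma\text{ is regular uncountable and }\gamma\notin\Tr^d_\eta(T)^L\}
\]
is $(\eta+1)$-$d$-stationary.

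Let $\gamma\in D\cup\{\kappa\}$. Using G\"odel's coding of tuples, we let each $X\subseteq\gamma$ code a sequence $\langle(T_i,\eta_i)\mid i<\gamma\rangle$ as follows. The set $T_i$ is $\{\nu<\gamma\mid\langle0,i,\nu\rangle\in X\}$. The ordinal $\eta_i$ is the least $\zeta<\eta$ with $\langle1,i,\zeta\rangle\in X$, or $0$ if there is none. For $\beta\in D\cap\gamma$, the set $X\cap\beta$ then codes $\langle(T_i\cap\beta,\eta_i)\mid i<\beta\rangle$.

Call $X\in\mathcal P(\gamma)^L$ an \emph{obstruction at $\gamma$} if the following hold in $L$:
\begin{enumerate}
\item[(a)] each $T_i$ is $\eta_i$-$d$-stationary in $\gamma$;
\item[(b)] no nonzero $\beta\in T\cap\gamma$ lies in $\Delta_{i<\gamma}\Tr^d_{\eta_i}(T_i)$.
\end{enumerate}
There is an obstruction at every $\gamma\in D$, and there is none at $\kappa$.

\begin{claim}\label{cl:one}
Let $\alpha\in D\cup\{\kappa\}$ and $X\in\mathcal P(\alpha)^L$. There is $Z\in\Cd{\eta}{\alpha}$ such that for all $\gamma\in Z\cap D$, the set $X\cap\gamma$ is an obstruction at $\gamma$ if and only if $X$ is an obstruction at $\alpha$.
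\end{claim}

\begin{proof}
By \eqref{eq:IH} it is enough to work in $L$ and find $Z\in(\Cd{\eta}{\alpha})^L$. If $X$ is an obstruction, take $Z=\Delta_{i<\alpha}\Tr^d_{\eta_i}(T_i)$. If (b) fails, or if some $T_i$ is bounded, take a final segment of $\alpha$.

In the remaining case some $T_i$ fails to be $\eta_i$-$d$-stationary, with $\eta_i\geq1$. Let $\langle(U_j,\zeta_j)\mid j<\alpha\rangle$ witness this. Take $Z$ to be the part of $\Delta_{j<\alpha}\Tr^d_{\zeta_j}(U_j)$ above $i$. For $\gamma\in Z$, the sequence $\langle(U_j\cap\gamma,\zeta_j)\mid j<\gamma\rangle$ witnesses that $T_i\cap\gamma$ is not $\eta_i$-$d$-stationary in $\gamma$.
\end{proof}

For $\gamma\in D$, let $X_\gamma$ be the $<_L$-least obstruction at $\gamma$. Let $\nu_\gamma$ be the least limit ordinal $\nu>\gamma$ with $X_\gamma\in L_\nu$. Let $t_\gamma$ be the complete theory of
\[
\mathfrak A_\gamma=(L_{\nu_\gamma},\in,\gamma,X_\gamma,i)_{i<\gamma},
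\]
in the language $\mathcal L_\gamma$ with constants $\dot\kappa$, $\dot X$ and $c_i$ for $i<\gamma$.

\begin{claim}\label{cl:two}
For $\alpha\in D$ there is $Z\in\Cd{\eta}{\alpha}$ such that $t_\gamma\subseteq t_\alpha$ for all $\gamma\in Z\cap D$.
\end{claim}

\begin{proof}
We have $|L_{\nu_\alpha}|=\alpha$. List $\mathcal P(\alpha)\cap L_{\nu_\alpha}$ as $\langle Y_j\mid j<\alpha\rangle$. For club many $\gamma<\alpha$ there is $N\prec L_{\nu_\alpha}$ containing $\alpha$ and $X_\alpha$, with
\[
N\cap\alpha=\gamma\quad\text{and}\quad N\cap\mathcal P(\alpha)=\{Y_j\mid j<\gamma\}.
\]
Let $Z$ be the intersection of such a club with the diagonal intersection of the sets that Claim \ref{cl:one} gives for the $Y_j$.

Fix $\gamma\in Z\cap D$ and a corresponding $N$. By condensation, $N$ collapses to some $L_{\bar\nu}$ with $\bar\nu$ a limit. The collapse sends $\alpha$ to $\gamma$, and it sends $Y_j$ to $Y_j\cap\gamma$ for $j<\gamma$. The set $X_\alpha\cap\gamma$ is an obstruction at $\gamma$. Any subset of $\gamma$ which precedes it in $<_L$ lies in $L_{\bar\nu}$, so it has the form $Y_j\cap\gamma$ with $j<\gamma$ and $Y_j<_LX_\alpha$. Such a set is not an obstruction. Hence $X_\gamma=X_\alpha\cap\gamma$.

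By elementarity, $\bar\nu$ is the least limit ordinal $\nu>\gamma$ with $X_\gamma\in L_\nu$. So $\bar\nu=\nu_\gamma$, and the inverse of the collapse shows that $t_\gamma\subseteq t_\alpha$.
\end{proof}

For a sentence $\sigma$ of $\mathcal L_\kappa$, let $D_\sigma=\{\gamma\in D\mid\sigma\in t_\gamma\}$. The sets $D_\sigma$ and $D_{\neg\sigma}$ are not both $\eta$-$d$-stationary. Otherwise, as $D$ is $(\eta+1)$-$d$-stationary, both would be $\eta$-$d$-stationary in some $\alpha\in D$. Claim \ref{cl:two} would then put both $\sigma$ and $\neg\sigma$ into $t_\alpha$.

Let $t=\{\sigma\mid D_\sigma\text{ is $\eta$-$d$-stationary}\}$. By the normality of $\Cd{\eta}{\kappa}$, there is $Z\in\Cd{\eta}{\kappa}$ such that $t_\gamma\subseteq t$ for all $\gamma\in D^*:=Z\cap D$. The set $D^*$ is $\eta$-$d$-stationary. For $\gamma\in D^*$ the theory $t_\gamma$ is complete, so it is the restriction of $t$ to $\mathcal L_\gamma$.

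Thus $t$ is complete and consistent, and it has Skolem functions definable from $<_L$. Let $\mathfrak A$ be the model of $t$ in which every element is definable. Any countably many of its elements are definable in $\mathcal L_\gamma$ for a single $\gamma\in D^*$, and they stand in the same relations as the corresponding elements of $\mathfrak A_\gamma$. This has two consequences: $\mathfrak A$ is well-founded, and each member of $\dot\kappa^{\mathfrak A}$ is named by some $c_i$. So $\mathfrak A$ collapses to a level of $L$, in which $c_i$ denotes $i$ and $\dot\kappa$ denotes $\kappa$.

The constant $\dot X$ therefore denotes a set $X\in\mathcal P(\kappa)^L$ with $X\cap\gamma=X_\gamma$ for all $\gamma\in D^*$. Since $X$ is not an obstruction at $\kappa$, Claim \ref{cl:one} yields $\gamma\in D^*$ such that $X_\gamma$ is not an obstruction at $\gamma$. This is a contradiction.
\end{proof}

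\section{The iteration}\label{sec:iteration}

\subsection{The definition}
Let $E$ be the set of injections $e:\omega\to\omega$ whose range is co-infinite. It is closed under composition, and is known as the Baer--Levi semigroup. We need the following property.
\begin{equation}\label{eq:BL}
\text{For all $e,f\in E$ there is $g\in E$ with $g\circ e=f$.}
\end{equation}
To see this, put $g(e(n))=f(n)$, and map $\omega\setminus\mathrm{ran}(e)$ injectively into $\omega\setminus\mathrm{ran}(f)$, omitting infinitely many of its points.

A \emph{string} is a function $t$ from an ordinal $\hgt(t)$ into ${}^\omega2$. We use three pieces of notation.
\begin{itemize}
\item For $e\in E$, the string $t^e$ is given by $t^e(\nu)=t(\nu)\circ e$. Thus $(t^g)^e=t^{g\circ e}$.
\item If $\hgt(s)\leq\hgt(t)$, then $s\star t$ is the result of overwriting the first $\hgt(s)$ entries of $t$ with $s$.
\item For strings of the same limit height, $s=^*t$ means that they agree on a nonempty final segment.
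\end{itemize}

\begin{definition}
$\PP=\langle P_\gamma,\dot Q_\gamma\mid\gamma\in\mathrm{Ord}\rangle$ is the iteration with direct limits at inaccessible stages and inverse limits at other limit stages, whose iterands are as follows. If $\gamma$ is not inaccessible in $V$, then $Q_\gamma$ is trivial. Otherwise $Q_\gamma$ is the set of all strings $t\in V[G_\gamma]$ of height less than $\gamma$ such that
\begin{equation}\label{eq:cond}
\text{for every inaccessible $\delta\leq\hgt(t)$ there is $e\in E$ with $t\rest\delta=^*c_\delta^e$.}
\end{equation}
Here $c_\delta$ is the union of the generic filter for $Q_\delta$. The order is reverse inclusion.
\end{definition}

The next lemma shows, among other things, that no reals are added and that $c_\delta$ has height $\delta$.

\begin{lemma}\label{lem:Q}
Let $\gamma$ be inaccessible. The following hold in $V[G_\gamma]$.
\begin{enumerate}
\item For infinite $\mu<\gamma$, every $\mu$-sequence of ordinals lies in $V[G_{\mu+1}]$. Every inaccessible $\delta\leq\gamma$ of $V$ is still inaccessible, and $Q_\delta=\{t\in Q_\gamma\mid\hgt(t)<\delta\}$.
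\item $Q_\gamma$ is closed under restrictions, under $\star$, and under $t\mapsto t^e$ for $e\in E$. It contains $c_\delta^e$ for all inaccessible $\delta<\gamma$ and all $e\in E$.
\item For $\mu<\gamma$, the union of a $\subseteq$-increasing sequence of length at most $\mu$, consisting of conditions of height greater than $\mu$, is a condition.
\item Every condition has extensions of all greater heights below $\gamma$.
\item If $s,t\in Q_\gamma$, $e\in E$ and $t^e\subseteq s$, then there is $u\in Q_\gamma$ with $t\subseteq u$ and $u^e=s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We induct on $\gamma$.

(1) By (3) and (4) at earlier stages, in each $Q_\delta$ with $\delta\in(\mu,\gamma)$ inaccessible, the conditions of height greater than $\mu$ form a dense set which is closed under descending sequences of length at most $\mu$. We use the usual factorization of an Easton iteration \cite{Cu}. In $P_\gamma/G_{\mu+1}$, consider the conditions all of whose nontrivial coordinates are forced to have height greater than $\mu$. They form a dense set with the same closure. So this quotient adds no $\mu$-sequences of ordinals. The remaining assertions follow, because $|P_{\mu+1}|<\delta$ whenever $\mu<\delta$ and $\delta$ is inaccessible.

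(2) Closure under restrictions and under $\star$ is clear from \eqref{eq:cond}. Closure under $t\mapsto t^e$ holds because $E$ is closed under composition. The proper initial segments of $c_\delta$ lie in $Q_\delta$, so those of $c_\delta^e$ lie in $Q_\gamma$. Finally, $c_\delta^e$ satisfies \eqref{eq:cond} at $\delta$ itself.

(3) If the sequence has no largest member, then the height of the union exceeds $\mu$ and has cofinality at most $\mu$. By (1), this height is less than $\gamma$ and is not inaccessible in $V$. So \eqref{eq:cond} makes no new demand.

(4) and (5). We induct on the height $\alpha$ of the desired extension. It suffices to find one condition $u$ of height $\alpha$, with $u^e=s$ in the case of (5), since $t\star u$ is then as required. The case $\alpha=0$ is trivial. For $\alpha>0$ there are three cases.

\emph{Case 1: for some $\beta<\alpha$ there is no inaccessible in $(\beta,\alpha]$.} Then every string of height $\alpha$ which extends a condition of height $\beta$ is a condition. Use the induction hypothesis up to $\beta$. For (4), continue arbitrarily. For (5), continue with values $u(\nu)$ such that $u(\nu)\circ e=s(\nu)$.

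\emph{Case 2: $\alpha$ is inaccessible.} For (4), take $c_\alpha^f$ for any $f\in E$. For (5), fix $f\in E$ and $\beta<\alpha$ such that $s$ agrees with $c_\alpha^f$ on $[\beta,\alpha)$. By \eqref{eq:BL}, choose $g\in E$ with $g\circ e=f$. By induction, choose a condition $u_0$ with $u_0^e=s\rest\beta$. Then $u=u_0\star c_\alpha^g$ is a condition and $u^e=s$.

\emph{Case 3: $\alpha$ is a singular limit of inaccessibles.} Fix a continuous increasing sequence $\langle\alpha_i\mid i\leq\theta\rangle$ with $\theta=\cf(\alpha)<\alpha_0$ and $\alpha_\theta=\alpha$. Build an increasing sequence of conditions $u_i$ of height $\alpha_i$, with $u_i^e=s\rest\alpha_i$ in the case of (5). Use the induction hypothesis at the first step and at successor steps, and use (3) at limit steps.
\end{proof}

The proof of (1) applies equally to the whole iteration. For every infinite $\mu$, the part of $\PP$ after $P_{\mu+1}$ has a dense subclass closed under descending $\mu$-sequences. As usual for such iterations, $V[G]\models\mathrm{ZFC}$. It also follows that $V[G]$ has the same inaccessibles as $V$, and that
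\begin{equation}\label{eq:subsets}
\mathcal P(\mu)^{V[G]}=\mathcal P(\mu)^{V[G_{\mu+1}]}.
\end{equation}

\subsection{The chain condition}

\begin{lemma}\label{lem:generic}
Let $\delta<\gamma$ be inaccessible and let $t\in Q_\gamma$ have height $\delta$. Then the proper initial segments of $t$ form a $Q_\delta$-generic filter over $V[G_\delta]$.
\end{lemma}

\begin{proof}
Write $t=s\star c_\delta^e$, with $s\in Q_\delta$ and $e\in E$. Let $D\in V[G_\delta]$ be a dense subset of $Q_\delta$, and put
\[
D'=\{u\in Q_\delta\mid\hgt(u)\geq\hgt(s)\text{ and }s\star u^e\in D\}\in V[G_\delta].
\]
We check that $D'$ is dense. Let $u_0\in Q_\delta$. We may assume $\hgt(u_0)\geq\hgt(s)$. Choose $v\in D$ extending $s\star u_0^e$. The condition $u_0^e\star v$ extends $u_0^e$. By Lemma \ref{lem:Q}(5) there is $u\supseteq u_0$ in $Q_\delta$ with $u^e=u_0^e\star v$. Then $s\star u^e=v$, so $u\in D'$.

Hence some initial segment $u$ of $c_\delta$ is in $D'$. Then $s\star u^e$ is an initial segment of $t$ which lies in $D$.
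\end{proof}

\begin{proposition}\label{prop:layered}
If $\kappa$ is Mahlo, then $P_\kappa*\dot Q_\kappa$ has a dense subset which is layered at $\kappa$.
\end{proposition}

\begin{proof}
Regard each $P_\beta$ as a complete suborder of the later stages. For $\beta<\kappa$, let $R^\beta$ be the set of pairs $(p,\dot t)$ with the following properties: $p\in P_\beta$; for some $\alpha<\beta$, $\dot t$ is a nice $P_\beta$-name for a subset of $\alpha\times{}^\omega2$; and $p$ forces that $\dot t$ is a string of height $\alpha$ satisfying \eqref{eq:cond}. These sets increase with $\beta$ and have size less than $\kappa$.

Let $\delta\leq\kappa$ be inaccessible. The poset $P_\delta$ is a direct limit, and by Lemma \ref{lem:Q}(1) every member of $Q_\delta$ lies in $V[G_\beta]$ for some $\beta<\delta$. So $R^{<\delta}$ is dense in $P_\delta*\dot Q_\delta$. Its order agrees with the one inherited from $R=R^{<\kappa}$.

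Now let $\delta<\kappa$ be inaccessible. Let $H\subseteq R$ be any generic filter, corresponding to $G_\kappa$ and $c_\kappa$. Then
\[
H\cap R^{<\delta}=\{(p,\dot t)\in R^{<\delta}\mid p\in G_\delta\text{ and }\dot t^{G_\delta}\subseteq c_\kappa\rest\delta\}.
\]
By Lemma \ref{lem:generic}, applied to $c_\kappa\rest\delta$, this filter is $R^{<\delta}$-generic over $V$. Thus each predense subset of $R^{<\delta}$ in $V$ is met by every generic filter on $R$, and so it is predense in $R$.
\end{proof}

By Lemma \ref{lem:cc} and \eqref{eq:subsets}, Mahlo cardinals of $V$ remain Mahlo in $V[G]$. The converse is trivial.

\subsection{The Suslin trees}

\begin{proposition}\label{prop:suslin}
Let $\kappa$ be Mahlo and fix $e\in E$. In $V[G]$,
\[
\mathcal T=\{t\in Q_\kappa\mid t^e\subseteq c_\kappa\}
\]
is a $\kappa$-Suslin tree.
\end{proposition}

\begin{proof}
The set $\mathcal T$ is closed under restrictions. Its levels below $\kappa$ are nonempty by Lemma \ref{lem:Q}(5), and they have size less than $\kappa$ because $\kappa$ is inaccessible. Since $e$ is not onto, every node has at least two immediate successors. A cofinal branch would therefore give an antichain of size $\kappa$. By \eqref{eq:subsets}, it is enough to show that $\mathcal T$ is $\kappa$-c.c.\ in $V[G_{\kappa+1}]$.

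We use twice the standard fact that if $\kappa$ is regular and $P*\dot Q$ is $\kappa$-c.c., then $P$ forces that $\dot Q$ is $\kappa$-c.c. First, $Q_\kappa$ is $\kappa$-c.c.\ in $V[G_\kappa]$, by Proposition \ref{prop:layered} and Lemma \ref{lem:cc}.

Work in $V[G_\kappa]$. The map $t\mapsto(t^e,\check t)$ is an order embedding of $Q_\kappa$ into $Q_\kappa*\dot{\mathcal T}$. We check that its range is dense. Given $(s,\dot t)$, extend $s$ so that it forces $\dot t=\check t$ for some $t\in Q_\kappa$ with $t^e\subseteq s$. Take $u$ as in Lemma \ref{lem:Q}(5). Then $(u^e,\check u)\leq(s,\dot t)$. So $Q_\kappa*\dot{\mathcal T}$ is $\kappa$-c.c., and a second use of the fact finishes the proof.
\end{proof}

\section{Higher order stationary reflection in the generic extension}\label{sec:extension}

Fix a generic $G\subseteq\PP$ and put $W=V[G]$. By Proposition \ref{prop:layered} and \eqref{eq:subsets}, for each Mahlo $\kappa$ all subsets of $\kappa$ in $W$ lie in one extension of $V$ by a poset which is layered at $\kappa$. So Lemmas \ref{lem:cc} and \ref{lem:key} apply to the subsets of $\kappa$ in $W$. We write $M_\kappa$ for the set of Mahlo cardinals below $\kappa$, which is the same in both models.

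\subsection{Diagonal stationarity}

\begin{proposition}\label{prop:d}
Let $\kappa$ be Mahlo and $\xi\geq1$. Then $(\Cd{\xi}{\kappa})^W$ is the filter generated by $(\Cd{\xi}{\kappa})^V$.
\end{proposition}

\begin{proof}
We induct on $\xi$, for all Mahlo cardinals at once. The case $\xi=1$ follows from Lemma \ref{lem:cc}. Let $\xi\geq2$. The induction hypothesis says the following, for $1\leq\eta<\xi$ and Mahlo $\delta$.
\begin{quote}
$(\dagger)$\quad A set $X\in\mathcal P(\delta)^W$ is $\eta$-$d$-stationary in $W$ if and only if it meets every member of $(\Cd{\eta}{\delta})^V$.
\end{quote}
The set $M_\kappa$ belongs to both versions of $\Cd{\xi}{\kappa}$. Traces of order $0$ are clubs, so we may ignore them below.

First we show that $(\Cd{\xi}{\kappa})^V\subseteq(\Cd{\xi}{\kappa})^W$. By normality it is enough to consider $\Tr^d_\eta(T)^V$, where $1\leq\eta<\xi$ and $T$ is $\eta$-$d$-stationary in $V$. By $(\dagger)$, the set $T$ is $\eta$-$d$-stationary in $W$, and
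\[
\Tr^d_\eta(T)^V\cap M_\kappa=\Tr^d_\eta(T)^W\cap M_\kappa\in(\Cd{\xi}{\kappa})^W.
\]

For the other inclusion, the filter generated by $(\Cd{\xi}{\kappa})^V$ is normal in $W$, by Lemma \ref{lem:cc}. So it is enough to show that it contains $\Tr^d_\eta(S)^W$ whenever $1\leq\eta<\xi$ and $S\subseteq\kappa$ is $\eta$-$d$-stationary in $W$. By $(\dagger)$, the set $S$ meets every member of $\mathcal F=(\Cd{\eta}{\kappa})^V$. Let $C$ and $\langle S_i\mid i<\kappa\rangle$ be given by Lemma \ref{lem:key}. Each $S_i$ is $\eta$-$d$-stationary in $V$, so
\[
Z=C\cap M_\kappa\cap\Delta_{i<\kappa}\Tr^d_\eta(S_i)^V\in(\Cd{\xi}{\kappa})^V.
\]
Let $\delta\in Z$ and $Y\in(\Cd{\eta}{\delta})^V$. Then $Y$ meets $S_i$ for all $i<\delta$, and hence $Y$ meets $S$. By $(\dagger)$ at $\delta$, the set $S\cap\delta$ is $\eta$-$d$-stationary in $W$. Thus $Z\subseteq\Tr^d_\eta(S)^W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
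Clause (1) was proved in \S\ref{sec:iteration}. Clause (2) is Proposition \ref{prop:suslin}, since weakly compact cardinals are Mahlo and have the tree property. Clause (3) is Proposition \ref{prop:d}. For the last sentence, an inaccessible cardinal which is not Mahlo is $1$-$d$-stationary but not $2$-$d$-stationary, in either model.
\end{proof}

\subsection{The other two notions}

\begin{proposition}\label{prop:plain}
Suppose that the ground model is $L$. Let $\kappa$ be Mahlo, $\xi\geq1$ and $A\in\mathcal P(\kappa)^W$. The following are equivalent:
\begin{enumerate}
\item $A$ is $\xi$-stationary in $W$;
\item $A$ is $\xi$-$s$-stationary in $W$;
\item $A$ meets every member of $(\Cs{\xi}{\kappa})^L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix either of the notions in (1) and (2), as computed in $W$, and call it \emph{$\xi$-large}. We prove that it is equivalent to (3), by induction on $\xi$ for all Mahlo $\kappa$. All filters and traces in this proof are those of $L$. The case $\xi=1$ follows from Lemma \ref{lem:cc}. For limit $\xi$, each side is the conjunction of its earlier instances. So let $\xi\geq2$ be a successor. By Fact \ref{fact:L}, $\Cs{\xi}{\kappa}$ is a normal filter.

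Assume (3). Let $S\subseteq\kappa$ be $\eta$-large, with $\eta<\xi$. We claim that there is $Z\in\Cs{\xi}{\kappa}$ such that $S\cap\delta$ is $\eta$-large for all $\delta\in Z$. If $\eta=0$, a club of $L$ will do. Otherwise, by the induction hypothesis, Lemma \ref{lem:key} applies to $S$ and $\mathcal F=\Cs{\eta}{\kappa}$. Put
\[
Z=C\cap M_\kappa\cap\Delta_{i<\kappa}\Tr_\eta(S_i)\in\Cs{\xi}{\kappa}.
\]
For $\delta\in Z$, every member of $\Cs{\eta}{\delta}$ meets each $S_i$ with $i<\delta$, and so it meets $S$. By the induction hypothesis $S\cap\delta$ is $\eta$-large. This proves the claim. Since $A$ meets the intersection of any two such sets $Z$, it is $\xi$-large.

Conversely, let $A$ be $\xi$-large and let $Y\in\Cs{\xi}{\kappa}$. In $L$ there are $\eta<\xi$ and an $\eta$-stationary $T\subseteq\kappa$ with $\Tr_\eta(T)\subseteq Y$. If $\eta\geq2$, we may assume that $T\subseteq M_\kappa$, because $M_\kappa$ belongs to the filter $\Cs{\eta}{\kappa}$. By induction $T$ is $\eta$-large. So $T\cap\delta$ is $\eta$-large for some $\delta\in A$.

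It remains to see that $T\cap\delta$ is $\eta$-stationary in $L$, for then $\delta\in A\cap Y$. If $\eta\leq1$, this holds because unboundedness and stationarity are downward absolute. If $\eta\geq2$, then $T\cap\delta$ is a stationary set of inaccessibles. So $\delta$ is Mahlo, and the induction hypothesis applies at $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Theorem \ref{thm:down}, $\kappa$ is $\xi$-$d$-stationary in $L$. By Fact \ref{fact:basic}(4) it is weakly Mahlo in $L$, and hence Mahlo there by GCH. By Lemma \ref{lem:compare} it is also $\xi$-stationary in $L$. (If $\xi=\kappa$, apply the lemma at every level below $\kappa$.) Now apply Theorem \ref{thm:A} and Proposition \ref{prop:plain} over $L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
By Fact \ref{fact:L} and Lemma \ref{lem:compare}, in $L$ a cardinal is $\Pi^1_n$-indescribable if and only if it is $(n+1)$-$d$-stationary. The first property is downward absolute to $L$ (see \cite[\S6]{Ka}), and so is the second, by Theorem \ref{thm:down}. So (1) and (2) are equiconsistent. Theorem \ref{thm:B} turns a model of (2) into a model of (3), and (3) implies (2). Neither the inner model nor the forcing depends on $n$, which gives the last assertion.
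\end{proof}

\begin{remark}
The same results identify the strength at infinite levels. For $\omega\leq\xi<\kappa$, a $\xi$-$d$-stationary cardinal $\kappa$ is $\Pi^1_\xi$-indescribable in $L$. Conversely, every $\Pi^1_\xi$-indescribable cardinal of $L$ is inaccessible and $\xi$-$d$-stationary in $L[G]$, where there are no weakly compact cardinals.
\end{remark}

\section{Questions}\label{sec:questions}

Proposition \ref{prop:plain} produces an inaccessible $(n+1)$-stationary cardinal which is not weakly compact from a $\Pi^1_n$-indescribable cardinal. An $(n+1)$-stationary cardinal alone has lower consistency strength, by Mekler and Shelah \cite{MS} for $n=1$ and by Bagaria, Magidor and Mancilla \cite{BMM} in general. Our proof uses the normality of the ground model filters, which may fail for this notion. So the following part of the question in \cite{BZ} is not settled here.

\begin{question}
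Let $3\leq n<\omega$. Does the consistency of a regular $n$-stationary cardinal imply that of an inaccessible $n$-stationary cardinal which is not weakly compact?
\end{question}

A positive answer to the next question would extend Corollary \ref{cor:C} to simultaneous reflection.

\begin{question}
Can the normality hypotheses be removed from the absoluteness theorem of \cite{BW}? In particular, is every regular $3$-$s$-stationary cardinal $\Pi^1_2$-indescribable in $L$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ba} J. Bagaria, \emph{Derived topologies on ordinals and stationary reflection}, Trans. Amer. Math. Soc. \textbf{371} (2019), 1981--2002.

\bibitem{BC} J. Bagaria and B. Cody, \emph{Hypersquares}, arXiv:2612.10098.

\bibitem{BMM} J. Bagaria, M. Magidor and S. Mancilla, \emph{The consistency strength of hyperstationarity}, J. Math. Log. \textbf{20} (2020).

\bibitem{BMS} J. Bagaria, M. Magidor and H. Sakai, \emph{Reflection and indescribability in the constructible universe}, Israel J. Math. \textbf{208} (2015), 1--11.

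\bibitem{BZ} T. Benhamou and J. Zhang, \emph{Transferring compactness}, arXiv:2307.06910.

\bibitem{BW} H. Brickhill and P. D. Welch, \emph{Generalisations of stationarity, closed and unboundedness, and of Jensen's $\square$}, Ann. Pure Appl. Logic \textbf{174} (2023), 103272.

\bibitem{Co} B. Cody, \emph{Higher indescribability and derived topologies}, J. Math. Log. \textbf{24} (2024), 2350001.

\bibitem{CGHS} B. Cody, M. Gitik, J. D. Hamkins and J. Schanker, \emph{The least weakly compact cardinal can be unfoldable, weakly measurable and nearly $\theta$-supercompact}, arXiv:1305.5961.

\bibitem{CL} S. Cox and P. L\"ucke, \emph{Characterizing large cardinals in terms of layered posets}, arXiv:1508.03831.

\bibitem{Cu} J. Cummings, \emph{Iterated forcing and elementary embeddings}, Handbook of Set Theory, Springer, 2010, 775--883.

\bibitem{FMS} M. Foreman, M. Magidor and S. Shelah, \emph{Martin's maximum, saturated ideals and non-regular ultrafilters. Part II}, Ann. of Math. \textbf{127} (1988), 521--545.

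\bibitem{Jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Je} R. B. Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic \textbf{4} (1972), 229--308.

\bibitem{Ka} A. Kanamori, \emph{The Higher Infinite}, second edition, Springer, 2003.

\bibitem{Ku} K. Kunen, \emph{Saturated ideals}, J. Symbolic Logic \textbf{43} (1978), 65--76.

\bibitem{Ma} M. Magidor, \emph{Reflecting stationary sets}, J. Symbolic Logic \textbf{47} (1982), 755--771.

\bibitem{MS} A. Mekler and S. Shelah, \emph{The consistency strength of ``every stationary set reflects''}, Israel J. Math. \textbf{67} (1989), 353--366.

\end{thebibliography}

\end{document}
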